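# Breaking the Factor of Two for Information Freshness under General Interference Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under general interference constraints, a stationary randomized scheduling policy is known to achieve an average age of information within a factor of two of the optimum. We determine when this factor can be improved. If every link loses packets with probability at least $\beta$, then mixing the stationary policy with a max-weight rule achieves the ratio $2-10^{-6}\beta^2$, for all interference constraints, weights and network sizes. If at most $r$ links can be active at once, a second policy achieves $2-1/(200r)$, even without losses. Conversely, every ratio below $2/(1+\beta)$ is NP-hard to achieve, so the factor of two is optimal when neither condition is imposed. For balanced networks we prove that the best achievable ratio is $2-\Theta(\beta)$.

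## I. Introduction

Age of information (AoI) is the time since the freshest update held by a destination was generated [2]. Keeping it small in a wireless network is a scheduling problem. Interference allows only certain sets of links to transmit together, and a transmission may be lost.

Talak, Karaman and Modiano [1] studied this problem with no assumption on which sets are allowed. They showed that a stationary randomized policy minimizes peak age. They also showed that its average age is at most $2A^{\mathrm{ave}*}-1$, where $A^{\mathrm{ave}*}$ is the optimal average age. To our knowledge, no efficient policy has since been shown to have a ratio below two in this generality.

We give such a policy for every network with lossy links, and another for every network in which boundedly many links can be active at once. We also prove that some condition of this kind is necessary. Table I summarizes the results. A network is *balanced* if all links have the same loss probability and the same activation frequency under the policy of [1].

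**Table I.** Approximation ratios for average age. Here $c>0$ is an absolute constant.

| Networks | Ratio achieved | NP-hard below |
|---|---|---|
| Loss probabilities at least $\beta$ | $2-10^{-6}\beta^2$ | $2/(1+\beta)$ |
| Balanced, loss probability $\beta$ | $2-c\beta$ | $2/(1+\beta)$ |
| At most $r$ links active at once | $2-1/(200r)$ | |
| No restriction | $2$, by [1] | $2$ |

The bound in [1] compares a policy with half the optimal peak age. That comparison alone cannot give the first row, because even with lossy links the optimal average age can be arbitrarily close to the optimal peak age. We therefore compare with the optimal policy itself. If that policy comes close to half the peak age, it delivers almost periodically, so it must retransmit promptly after a loss. The interference constraints must then admit sets that favor recently failed links. A max-weight rule finds equally good sets without knowing the optimal policy.

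Our constants are small and have not been optimized. For unbalanced networks we do not determine whether the best improvement is of order $\beta$, of order $\beta^2$, or in between.

### A. Literature Survey

For general interference constraints, [3] proved a factor of four for an age-based policy, and observed that the factor of two is tight for the stationary policy itself. For broadcast networks, [4] analyzed randomized, max-weight and index policies. The max-weight rule that we use, with weights linear in age, is the one shown in [5] to be no worse than the stationary policy in broadcast networks.

Better guarantees are known under additional structure. The Whittle index policy is asymptotically optimal in certain many-user regimes [6], and the related data broadcast problem with lossless channels has an approximation scheme [7]. General set systems are considered in [8], but for maximum age and without losses.

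Exact age minimization for finitely many packets is NP-hard [9], [10]. Our hardness result rests on the covering gap of Feige [11] and of Feige, Lovász and Tetali [12], who used it for min-sum set cover. The charging argument in Lemma 2 is in the spirit of the classical analysis of greedy submodular maximization [14].

### B. Organization

Section II describes the model. Section III treats lossy channels. Section IV introduces a projection policy, which handles bounded activation sets and balanced networks. Section V proves limits on performance, and Section VI concludes. The longer proofs are in the Appendix.

## II. System Model

We use the active source model of [1]. The network has a set $E$ of links, with weights $w_e>0$ that sum to one. In slot $t=1,2,\ldots$ a policy activates a set $m(t)\in\mathcal A$. The family $\mathcal A$ of feasible activation sets contains every single link and is closed under taking subsets. Let $\mathcal F$ be the convex hull of the indicator vectors of these sets.

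An activation of link $e$ results in a *delivery* with probability $\gamma_e\in(0,1]$, independently of everything else. The outcome is learned after the slot. The loss probability is $\beta_e=1-\gamma_e$. The age starts at $A_e(1)=1$. We have $A_e(t+1)=1$ if $e$ delivers in slot $t$, and $A_e(t+1)=A_e(t)+1$ otherwise.

For a horizon $T$, write $\langle X\rangle=\frac1T\sum_{t=1}^T\mathbb E[X(t)]$. As in [3], we measure age in expectation:
$$J_T(\pi)=\sum_e w_e\langle A_e\rangle,\qquad A^{\mathrm{ave}}(\pi)=\limsup_{T\to\infty}J_T(\pi).$$
Let $J_T^*$ and $A^{\mathrm{ave}*}$ be the optimal values over all causal randomized policies. Resetting all ages every $T$ slots can only help, and so can removing all interference. Hence
$$A^{\mathrm{ave}*}\ge J_T^*,\qquad A^{\mathrm{ave}*}\ge A^0:=\sum_e w_e/\gamma_e. \tag{1}$$

### A. The Stationary Policy

Let $\mathbf f$ minimize $\sum_e w_e/(\gamma_ef_e)$ over $\mathcal F$, and let $\Omega$ be the minimum. Choose a distribution $\mathbf x$ on $\mathcal A$ with marginals $\mathbf f$. The stationary policy $\pi_C$ draws $m(t)$ from $\mathbf x$ independently in each slot. By [1], $\Omega$ is the optimal peak age, and
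$$A^{\mathrm{ave}}(\pi_C)=\Omega\le 2A^{\mathrm{ave}*}-1. \tag{2}$$
Define
$$\nu_e=\gamma_ef_e,\qquad g_e=\frac{w_e}{\gamma_ef_e^2},\qquad p_e=\frac{w_e}{\nu_e\Omega}=\frac{g_ef_e}{\Omega}.$$
The $p_e$ sum to one. First-order optimality of $\mathbf f$ gives
$$\sum_{e\in m}g_e\le\Omega\quad\text{for all }m\in\mathcal A. \tag{3}$$
The *mean loss probability* is $\bar\beta=\sum_ep_e\beta_e\ge\min_e\beta_e$. Throughout, $o(1)$ denotes a term bounded by an absolute constant times $1/(T\min_e\nu_e)$.

### B. Efficient Policies

We assume an oracle that finds a maximum weight set in $\mathcal A$. It runs in polynomial time when, for example, the maximal sets are listed explicitly or are the matchings of a graph.

An *efficient policy with ratio $\alpha$* has two properties.

1. Its preprocessing and each of its decisions take polynomial time, given the oracle.
2. It satisfies $J_T(\pi)\le\alpha A^{\mathrm{ave}*}$ for all $T$ beyond a polynomial in $|E|$, $\max_e1/w_e$ and $\max_e1/\gamma_e$.

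Without the second property, a policy could spend an exponentially long transient on exhaustive search. Note that $1/\nu_e\le\Omega/w_e\le|E|A^0/w_e$.

The convex programs below can be solved to polynomially many digits by the ellipsoid method [15]. Our constants leave slack for this rounding, and we ignore it.

## III. Minimizing Age over Lossy Channels

Consider the following policy.

> **Mixed policy $\pi_\eta$.** Independently in each slot:
> 1. With probability $1-\eta$ (a *random slot*), draw $m(t)$ from $\mathbf x$.
> 2. With probability $\eta$ (a *greedy slot*), activate a set attaining
> $$h(t)=\max_{m\in\mathcal A}\sum_{e\in m}\frac{w_e}{f_e}A_e(t).$$

> **Theorem 1.** Let $\eta=\bar\beta/4000$. In every network, $A^{\mathrm{ave}}(\pi_\eta)\le\Omega$ and
> $$A^{\mathrm{ave}}(\pi_\eta)\le\left(2-10^{-6}\bar\beta^2\right)A^{\mathrm{ave}*}.$$
> If $\bar\beta>0$, both bounds hold for $J_T(\pi_\eta)$ whenever $T\ge C/(\bar\beta^2\min_e\nu_e)$, where $C$ is an absolute constant.

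The proof uses three lemmas. The first says that a policy with average age close to $\Omega/2$ delivers almost periodically.

Let $\sigma$ be any policy, with ages $B_e(t)$ and activation indicators $U_e(t)$. Cut the slots $1,\ldots,T$ after each delivery of link $e$. This gives $N_e$ *cycles*, of lengths $S_{e,i}$, of which the last may be incomplete. Define
$$\rho_e=\frac{\mathbb E N_e}{\nu_eT},\qquad \epsilon_e=\frac{\nu_e}2+\frac1{2\nu_eT}\,\mathbb E\sum_{i=1}^{N_e}(\nu_eS_{e,i}-1)^2,$$
and $\bar\epsilon=\sum_ep_e\epsilon_e$.

> **Lemma 1.** For every policy $\sigma$,
> $$\frac{J_T(\sigma)}{\Omega}=1+\bar\epsilon-\frac12\sum_ep_e\rho_e\ \ge\ \frac12+\bar\epsilon-o(1).$$

*Proof:* The ages in a cycle of length $S$ sum to $S(S+1)/2$, and the cycle lengths sum to $T$. Expanding the square in $\epsilon_e$ gives $\epsilon_e=\nu_e\langle B_e\rangle-1+\rho_e/2$. Averaging with the weights $p_e$ gives the equality. The number of cycles exceeds the number of deliveries by zero or one, so $\rho_e=\langle U_e\rangle/f_e+o(1)$. By (3), $\sum_ep_e\rho_e\le1+o(1)$. ∎

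Next we bound $h$ from below. Let $\tilde A_e(t)$ be the age of link $e$ under $\pi_\eta$ when only deliveries in random slots are counted. For the analysis, extend the random slots to times $t\le0$. Then $\tilde A_e(t)\ge A_e(t)$, and $\tilde A_e(t)$ is geometric with mean $1/q_e$, where $q_e=(1-\eta)\nu_e$.

Call a random process $\mathbf y(t)\in\mathcal F$ *spread* if, on every sample path,
$$\gamma_e\sum_{t\in I}y_e(t)\le9(1+\nu_e|I|) \tag{4}$$
for every link $e$ and every interval $I$ of slots. The process may depend in any way on the run of $\pi_\eta$.

> **Lemma 2.** If $\eta\le1/4000$ and $\mathbf y$ is spread, then
> $$(1+19\eta)\frac{\langle h\rangle}{\Omega}\ge\sum_ep_e\gamma_e\langle y_e\tilde A_e\rangle-o(1).$$

*Proof:* We charge the difference $\tilde A_e-A_e$ to the greedy slots. See Appendix A. ∎

The constant process $\mathbf y=\mathbf f$ gives $\gamma_e\langle y_e\tilde A_e\rangle=1/(1-\eta)$. An almost periodic policy yields a better process.

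> **Lemma 3.** Let $\eta\le1/4000$. For every policy $\sigma$ there is a spread process $\mathbf y$ such that, for every link,
> $$\gamma_e\langle y_e\tilde A_e\rangle\ge1+\frac{\beta_e}{60}-11\sqrt{\epsilon_e}-o(1).$$

*Proof:* We run $\sigma$ on channel outcomes copied from the recent past of $\pi_\eta$. Its retransmissions then go to links for which $\tilde A_e$ is large. See Appendix B. ∎

*Proof of Theorem 1:* The conditional mean of $A_e(t+1)-A_e(t)$ is $1-\gamma_eA_e(t)\mathbb I\{e\in m(t)\}$, as in [3, Lemma 1]. Sum over $t\le T$, use $A_e(T+1)\ge A_e(1)$, and take the sum over links with weights $w_e/\nu_e$. Writing $J=J_T(\pi_\eta)$, we get
$$(1-\eta)J+\eta\langle h\rangle\le\Omega. \tag{5}$$
Averaging over $m\sim\mathbf x$ shows that $h(t)\ge\sum_ew_eA_e(t)$. Hence $J\le\Omega$.

If $A^{\mathrm{ave}*}\ge(\frac12+3\cdot10^{-7}\bar\beta^2)\Omega$, the theorem follows from $J\le\Omega$. Otherwise, let $\sigma$ attain $J_T^*$. By (1) and Lemma 1, $\bar\epsilon\le3\cdot10^{-7}\bar\beta^2+o(1)$. Lemmas 2 and 3 and Jensen's inequality give, for $T$ as in the statement,
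$$(1+19\eta)\frac{\langle h\rangle}\Omega\ge1+\frac{\bar\beta}{60}-11\sqrt{\bar\epsilon}-o(1)\ge1+\frac{\bar\beta}{100}.$$
Since $19\eta\le\bar\beta/200$, we have $\langle h\rangle\ge(1+\bar\beta/201)\Omega$. By (5),
$$J\le\Omega-\eta\left(\langle h\rangle-\Omega\right)\le(1-10^{-6}\bar\beta^2)\,\Omega.$$
The result now follows from (2). ∎

## IV. Minimizing Age with a Projection Policy

Our second policy follows $\pi_C$ in odd slots and perturbs the activation frequencies in even slots. At an even slot, let $G_e\ge1$ be the number of odd slots since the last odd-slot delivery of link $e$, including that slot. Its initial value is arbitrary. Define
$$u_e=2-(2-\nu_e)(1-\nu_e)^{G_e-1}\in[0,2],\qquad Q(\boldsymbol\delta,\mathbf u)=\sum_ep_e\left(\delta_eu_e-4\delta_e^2\right).$$
Let $\mathcal D$ be the convex set of vectors $\boldsymbol\delta\in[-\frac14,\frac14]^E$ with $(f_e(1+\delta_e))_{e\in E}\in\mathcal F$.

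> **Projection policy $\pi_P$.**
> 1. In odd slots, draw $m(t)$ from $\mathbf x$.
> 2. In even slots, maximize $Q(\boldsymbol\delta,\mathbf u)$ over $\mathcal D$, and draw $m(t)$ from a distribution with marginals $f_e(1+\delta_e)$.

In steady state $G_e$ is geometric with mean $1/\nu_e$. Direct computation gives
$$\mathbb Eu_e=1,\qquad \operatorname{Var}u_e=\frac{1-\nu_e}{3-3\nu_e+\nu_e^2}\ge\frac{1-f_e}3. \tag{6}$$

> **Lemma 4.** With $\mathbf u$ in steady state,
> $$A^{\mathrm{ave}}(\pi_P)\le\Omega\Big(1-\tfrac12\,\mathbb E\max_{\boldsymbol\delta\in\mathcal D}Q(\boldsymbol\delta,\mathbf u)\Big)\le\Omega.$$

*Proof:* See Appendix C, which also shows that $J_T(\pi_P)$ converges at a polynomial rate. ∎

### A. Bounded Activation Sets

> **Theorem 2.** If every set in $\mathcal A$ has at most $r$ links, then
> $$A^{\mathrm{ave}}(\pi_P)\le\Omega-\frac{(\Omega-A^0)^2}{96\,r\,\Omega}\le\Big(2-\frac1{200r}\Big)A^{\mathrm{ave}*}.$$

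*Proof:* Let $X_m=\sum_{e\in m}g_eu_e/\Omega$, which lies in $[0,2]$ by (3). Let $\bar X$ and $V$ be its mean and variance for $m\sim\mathbf x$. Put $D_m=(X_m-\bar X)/8$. The distribution $x_m(1+D_m)$ corresponds to the vector $\boldsymbol\delta\in\mathcal D$ with $\delta_e=\sum_{m\ni e}x_mD_m/f_e$. By Jensen's inequality and (3),
$$\sum_ep_e\delta_eu_e=\sum_mx_mD_mX_m=\frac V8,\qquad\sum_ep_e\delta_e^2\le\sum_mx_mD_m^2=\frac V{64}.$$
Thus $\max Q\ge V/16$.

Let $C_{ee'}$ be the covariance of $\mathbb I\{e\in m\}$ and $\mathbb I\{e'\in m\}$ for $m\sim\mathbf x$. This matrix is positive semidefinite and $\mathbb Eu_e=1$, so
$$\Omega^2\,\mathbb EV\ge\sum_{e,e'}g_eg_{e'}C_{ee'}\operatorname{Cov}(u_e,u_{e'}).$$
We claim that the terms with $e\ne e'$ are nonnegative. Put $b=(1-\nu_e)(1-\nu_{e'})$. For $i\le i'$, the covariance of the events $G_e>i$ and $G_{e'}>i'$ is
$$(1-\nu_{e'})^{i'-i}\left[(b+\gamma_e\gamma_{e'}C_{ee'})^i-b^i\right].$$
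This is zero or has the sign of $C_{ee'}$, and the case $i>i'$ is symmetric. Each $u_e$ is a constant plus a nonnegative combination of the indicators of the events $G_e>i$. The claim follows.

Keep only the diagonal terms. By (6), Cauchy–Schwarz and $\sum_ef_e\le r$,
$$3\Omega^2\,\mathbb EV\ge\sum_eg_e^2f_e(1-f_e)^2\ge\frac{\left(\sum_eg_ef_e(1-f_e)\right)^2}{r}=\frac{(\Omega-A^0)^2}r.$$
Lemma 4 now gives the first inequality.

Put $a=A^0/\Omega$. By (1) and (2), the ratio is at most $\big(1-(1-a)^2/(96r)\big)/\max\{\frac12,a\}$. This is largest at $a=\frac12$, where it equals $2-1/(192r)$. ∎

### B. Balanced Networks

Recall that a network is balanced if all $\beta_e$ are equal and all $f_e$ are equal. For these networks the improvement is linear in the loss probability.

> **Theorem 3.** There are absolute constants $c,\beta_0>0$ such that every balanced network with loss probability $\beta\le\beta_0$ satisfies
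> $$A^{\mathrm{ave}}(\pi_P)\le(2-c\beta)A^{\mathrm{ave}*}.$$

*Proof:* All links now have the same period. We can therefore average the optimal policy over its phase, which leaves only its response to losses. See Appendix D. ∎

For $\beta>\beta_0$, Theorem 1 gives a bound of the same form.

## V. Limits on Performance

> **Theorem 4.** Fix a rational $\beta\in[0,1)$ and $\alpha<2/(1+\beta)$. Consider balanced networks with equal weights, loss probability $\beta$, and explicitly listed maximal activation sets. It is NP-hard to approximate $A^{\mathrm{ave}*}$ within the factor $\alpha$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no efficient policy has ratio $\alpha$ on these networks.

*Proof:* See Appendix E. ∎

Since $2/(1+\beta)\ge2-2\beta$, Theorems 1–4 give the following.

> **Corollary 1.** Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$.
> 1. Fix $\beta\in[0,1)$ and $r\in\{1,2,\ldots,\infty\}$. Consider the networks with all $\beta_e\ge\beta$ and all activation sets of size at most $r$. An efficient policy with a constant ratio below two exists if and only if $\beta>0$ or $r<\infty$.
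> 2. For balanced networks with loss probability $\beta$, the infimum of the ratios of efficient policies is $2-\Theta(\beta)$.

Our last result concerns the peak age benchmark.

> **Theorem 5.** Consider two groups of $r$ links, with equal weights and loss probability $\beta$, in which a set is feasible exactly when it lies within one group. Then $A^0=\Omega/2$ and
> $$A^{\mathrm{ave}*}\ge\frac{(1+\beta)\,r}{2(r+\beta)}\,\Omega.$$

*Proof:* See Appendix F. ∎

As $\beta\to1$, this bound tends to $\frac r{r+1}\Omega$. Hence the order $1/r$ in the first inequality of Theorem 2 is optimal, regardless of computation. It also follows that Theorem 1 cannot be proved from the lower bounds $(\Omega+1)/2$ and $A^0$ alone.

## VI. Conclusion

The factor of two in [1] is optimal for efficient scheduling over all networks. It can be improved by a constant as soon as the links are lossy or the activation sets are bounded. For balanced networks the best improvement is of the order of the loss probability $\beta$. For general networks it lies between $10^{-6}\beta^2$ and $2\beta$. Closing this gap appears to require a version of Theorem 3 that handles links operating at many different time scales.

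## Appendix

### A. Proof of Lemma 2

Let $D_e=\tilde A_e-A_e$. Since $\mathbf y(t)\in\mathcal F$ and $w_e/f_e=\Omega p_e\gamma_e$,
$$\frac{h(t)}{\Omega}\ge\sum_ep_e\gamma_e\,y_e(t)\left(\tilde A_e(t)-D_e(t)\right). \tag{7}$$
A delivery in a random slot resets $D_e$ to zero. A delivery in a greedy slot $s$ increases $D_e$ by $A_e(s)$. Otherwise $D_e$ is unchanged.

Let $\Delta_e(s)$ be the increase in slot $s\ge1$, and put $\Delta_e(0)=D_e(1)$. Let $s+\ell_s$ be the first slot after $s$ with a random-slot delivery of $e$. Then
$$D_e(t)=\sum_{s\ge0}\Delta_e(s)\,\mathbb I\{s<t\le s+\ell_s\}.$$
The variable $\ell_s$ has mean $1/q_e$ and is independent of $\Delta_e(s)$. Applying (4) on each sample path and then taking expectations,
$$\gamma_e\sum_{t\le T}\mathbb E[y_e(t)D_e(t)]\le9\Big(1+\frac{\nu_e}{q_e}\Big)\sum_{s=0}^T\mathbb E\Delta_e(s)\le19\sum_{s=0}^T\mathbb E\Delta_e(s).$$
We have $\mathbb E\Delta_e(0)\le1/q_e$. For $s\ge1$, the greedy rule gives $\Omega\sum_ep_e\mathbb E\Delta_e(s)=\eta\,\mathbb Eh(s)$. Substituting into the time average of (7) proves the lemma. ∎

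### B. Proof of Lemma 3

If $\epsilon_e>1/100$, the claimed bound is trivial and we set $y_e=0$. The construction below is applied to all other links simultaneously. Fix one of them and drop its index. Then $\nu\le2\epsilon\le1/50$. Put $L=\lceil1/(3\nu)\rceil$ and $n=3L$, so that
$$0.999\le nq\le1+3\nu\le1.06.$$

*Step 1: Cycle lengths.* Define
$$d_+=\frac1T\mathbb E\sum_i(S_i-n)^+,\qquad d_-=\frac1T\mathbb E\sum_i(n-S_i)^+,\qquad d=d_++d_-.$$
Let $d_0=\frac1T\mathbb E\sum_i|S_i-1/\nu|$. Since $\sum_iS_i=T$, we have $\rho\le1+d_0$. Cauchy–Schwarz gives $d_0^2\le2\epsilon\rho$, so $d_0\le\sqrt{2\epsilon}+2\epsilon$. Also $d\le d_0+3\nu\rho$. Therefore
$$d\le2.4\sqrt\epsilon\le0.24,\qquad\left|n\,\mathbb EN/T-1\right|\le d. \tag{8}$$

*Step 2: The coupling.* A *probe* is an activation of the link by $\pi_\eta$ in a random slot. The *window* of a cycle of $\sigma$ consists of its slots with $L<B\le2L$. An activation by $\sigma$ is *late* if $B>2L$.

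The $j$th late activation in a cycle is given the outcome of the $j$th last probe in that cycle's window, if such a probe exists. All other activations by $\sigma$, on every link, get fresh independent outcomes.

Let $\mathcal S$ record which slots are random and which sets are drawn in them. Let $\mathcal G_t$ be the history of $\sigma$ up to and including its choice in slot $t$. Each probe outcome is read at most once, and the choice of what to read depends only on $\mathcal S$ and $\mathcal G_t$. Hence:

- The run of $\sigma$ has its correct law and is independent of $\mathcal S$.
- Given $\mathcal S$ and $\mathcal G_t$, the unread outcomes are independent and have their original laws.

*Step 3: The conditional age.* Let $z(t)=q\,\mathbb E[\tilde A(t)\mid\mathcal G_t]$ and $Z=z-1$. Then $\mathbb EZ(t)=0$.

Given $\mathcal G_t$, each earlier slot outside the windows is independently a random-slot delivery with probability $q$. Every window has at most $L$ slots and is preceded by $L$ slots outside the windows. So, going backwards from $t$, the $i$th slot outside the windows is at distance at most $2i+L$. It follows that
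$$0\le z\le2+qL\le2.36. \tag{9}$$

Let $R(t)\in\{0,1\}$ be the outcome given to $\sigma$ in slot $t$. Consider the increase in $\tilde A(t)$ caused by changing the probe outcome read in slot $t$ from success to failure. This increase is zero if no probe is read. Let $\kappa(t)\ge0$ be $q$ times its conditional mean given $\mathcal G_t$. By Step 2,
$$q\,\mathbb E[\tilde A(t)\mid\mathcal G_{t+1}]=z+U\kappa(\gamma-R),$$
where the right side is evaluated at $t$. Whether slot $t$ is a random-slot delivery is independent of $\tilde A(t)$ and $\mathcal G_{t+1}$. Thus
$$Z(t+1)=(1-q)\left[Z+U\kappa(\gamma-R)\right]. \tag{10}$$

Now suppose that slot $t$ holds the $j$th late activation of its cycle. Let $M$ be the number of probes in the window. It is binomial with parameters $L$ and $(1-\eta)f$, independently of $\mathcal G_t$.

On the event $M\ge j$, condition on the slot of the probe being read. The later probes in the window were read already and failed. Each remaining slot of the cycle before $t$ is independently a random-slot delivery with probability $q$. With probability at least $(1-q)^{B}$ none of them is one, and then the increase in $\tilde A(t)$ is at least $L$. Hence
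$$\kappa\ge qL\,(1-q)^B\,\mathbb P(M\ge j). \tag{11}$$

*Step 4: A drift identity.* Put
$$c_0=\frac1{(1-q)^{-n}-1},\qquad\lambda=(1+c_0)q,\qquad\phi(b)=\min\left\{1,\ c_0\left((1-q)^{-b}-1\right)\right\}.$$
The function $\phi$ is convex on $[0,n]$, with $\phi(0)=0$, $\phi(n)=1$ and $1-\phi(n-1)=\lambda$. For integers $b\ge1$ it satisfies
$$1-\lambda(n-b)^+\le\phi(b)\le\frac bn,\qquad\phi(b)-\frac{\phi(b-1)}{1-q}=\frac{c_0q-\lambda\,\mathbb I\{b>n\}}{1-q}. \tag{12}$$
Moreover, $n\lambda\le nq/(1-e^{-nq})\le1.63$.

Consider the bounded process $F(t)=\phi(B(t)-1)Z(t)/(1-q)$. Below, $\phi$ stands for $\phi(B(t))$. By (10),
$$F(t+1)=\phi\cdot(1-UR)\left[Z+U\kappa(\gamma-R)\right],$$
and so
$$\mathbb E[F(t+1)\mid\mathcal G_t]=\phi\cdot\left(Z-\gamma UZ+\gamma\beta U\kappa\right).$$
Sum over $t$, and use (12) and $\mathbb EZ=0$. This gives
$$\gamma\langle U\phi z\rangle=\gamma\langle U\phi\rangle+\gamma\beta\langle U\phi\kappa\rangle-\frac{\lambda}{1-q}\left\langle Z\,\mathbb I\{B>n\}\right\rangle+O(1/T).$$

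The quantity $T\gamma\langle U\phi\rangle$ is the expected sum of $\phi(S_i)$ over completed cycles. By (8) and (12), $n\gamma\langle U\phi\rangle\ge1-d-1.63d_--o(1)$. Also $\langle\mathbb I\{B>n\}\rangle=d_+$, and $Z\le1.36$ by (9). Therefore
$$n\gamma\langle U\phi z\rangle\ge1-3.3d+\beta\,n\gamma\langle U\phi\kappa\rangle-o(1). \tag{13}$$

*Step 5: The gain from retransmissions.* We have $(1-q)^n\ge e^{-1.06/0.98}\ge0.338$. For $2L<b\le n$, concavity gives
$$\phi(b)(1-q)^b=(1-q)^n\,\frac{1-(1-q)^b}{1-(1-q)^n}\ge\frac23(1-q)^n\ge0.22.$$
For $n\le b\le4L$, we have $\phi(b)(1-q)^b\ge0.338^{4/3}\ge0.22$. Since $qL\ge0.333$, (11) shows that
$$\phi\kappa\ge0.07\left(\mathbb P(M\ge j)-\mathbb I\{B>4L\}\right)$$
at the $j$th late activation of a cycle.

Complete the last cycle by activating the link in every slot after $T$. This adds at most one delivery. Once a cycle has a late activation, its number of late activations is geometric. The expected sum of $\gamma\,\mathbb P(M\ge j)$ over them is
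$$\sum_{j\ge1}\gamma\beta^{j-1}\mathbb P(M\ge j)=1-\mathbb E\beta^M=1-(1-q)^L\ge0.28.$$
At least $N-1-\sum_i(n-S_i)^+/L$ cycles have a late activation. At most $\sum_i(S_i-n)^+/L$ deliveries occur with $B>4L$. Using (8),
$$n\gamma\langle U\phi\kappa\rangle\ge0.07\left[0.28(1-d-3d_-)-3d_+\right]-o(1)\ge0.0196-0.23d-o(1). \tag{14}$$

*Step 6: The process $\mathbf y$.* Let $k=1+\lceil7/\gamma\rceil$, so that $\gamma k\le9$ and $\beta^k\le e^{-7}\beta$. Set $y(t)=\phi(B(t))$ at the first $k$ activations of each cycle, and $y(t)=0$ in all other slots. Since $y_e\le U_e$ for every link, $\mathbf y(t)\in\mathcal F$.

To check (4), fix an interval $I$. The first cycle meeting $I$ contributes at most $9$. Each later cycle starts inside $I$. As $\phi(b)\le\nu b$, it contributes at most $9\nu$ times its number of slots in $I$. So $\mathbf y$ is spread.

The expected number of activations beyond the $k$th in a cycle is at most $\beta^k/\gamma$. By (8) and (9),
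$$n\gamma\langle(U\phi-y)z\rangle\le2.36\cdot1.24\cdot e^{-7}\beta\le0.0027\beta.$$
Together with (13) and (14), this gives $n\gamma\langle yz\rangle\ge1+\beta/60-4d-o(1)$.

Finally, $y(t)$ is determined by $\mathcal G_t$, so $\langle y\tilde A\rangle=\langle yz\rangle/q$. Since $nq\le1+3\nu$,
$$\gamma\langle y\tilde A\rangle\ge1+\frac\beta{60}-4d-3.1\nu-o(1)\ge1+\frac\beta{60}-11\sqrt\epsilon-o(1).\qquad∎$$

### C. Proof of Lemma 4

Consider the steady state run, extended to all integer times. The actual run can be coupled to it. The counters $G_e$ agree once every link has had an odd-slot delivery, and the ages agree once every link has had another. The second moment of this coupling time is polynomial in $|E|$ and $\max_e1/\nu_e$. Hence $J_T(\pi_P)$ differs from its steady state value by at most such a polynomial divided by $T$.

Fix a link and an even slot $t$, and drop the link index. The mean change in age over two slots is zero, so
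$$\nu\,\mathbb E\left[(1+\delta(t))A(t)+A(t+1)\right]=2.$$
The average age of the link is therefore $\frac1\nu\left(1-\frac12\mathbb E[\delta(t)\,\nu A(t)]\right)$.

Let $\mathcal O$ be the record of all odd slots. Given $\mathcal O$, the even slots are independent. With $P_i=\prod_{j=1}^i\left(1-\nu(1+\delta(t-2j))\right)$,
$$\mathbb E[A(t)\mid\mathcal O]=\sum_{i\ge0}\left(\mathbb I\{G>i\}+\mathbb I\{G>i+1\}\right)P_i.$$
Replacing $P_i$ by $(1-\nu)^i$ turns the right side into $u/\nu$. As $|\delta|\le\frac14$,
$$|P_i-(1-\nu)^i|\le\nu\left(1-\tfrac34\nu\right)^{i-1}\sum_{j=1}^i|\delta(t-2j)|.$$
The triangle inequality in $L^2$ gives
$$\left\|\nu\,\mathbb E[A(t)\mid\mathcal O]-u\right\|_2\le2\nu^2\|\delta\|_2\sum_{i\ge1}i\left(1-\tfrac34\nu\right)^{i-1}\le4\|\delta\|_2.$$
Thus $\mathbb E[\delta\,\nu A]\ge\mathbb E[\delta u-4\delta^2]$. Summing over links with the weights $w_e$ gives the first inequality. The second holds because $\mathbf 0\in\mathcal D$. ∎

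### D. Proof of Theorem 3

Assume $\beta>0$, and write $\gamma$, $f$ and $\nu$ for the common values. All $O(\cdot)$ constants are absolute. Let $\omega>0$ be a small absolute constant, chosen below.

Since $A^{\mathrm{ave}}(\pi_P)\le\Omega$, we may assume that $A^{\mathrm{ave}*}<(\frac12+\omega\beta)\Omega$. Let $\sigma$ attain $J_T^*$, with $T$ so large that all boundary terms below are at most $\omega\beta$. Lemma 1 gives
$$\nu/2\le\bar\epsilon\le2\omega\beta,\qquad1-2\omega\beta\le\sum_ep_e\rho_e\le2.$$
Put $\mu_e=\epsilon_e+\beta^2\rho_e+\omega\beta$. Then $\sum_ep_e\mu_e=O((\omega+\beta)\beta)$. We construct a random $\boldsymbol\delta\in\mathcal D$, coupled with $\mathbf u$, for which $\mathbb EQ$ is at least a constant times $\beta$.

*Step 1: Averaging over the phase.* Set $a_e(t)=\min\{1,2\nu B_e(t)\}$ at the first two activations of each cycle, and $a_e(t)=0$ otherwise. Let $\chi(s)=(1-\nu|s|)^+$ and $W=\sum_{s\in\mathbb Z}\chi(s)=1/\nu+O(1)$. Choose $t_0$ uniformly among the slots at distance more than $3/\nu$ from both ends of the horizon. Define
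$$Y_e=\sum_t\chi(t-t_0)\,a_e(t),\qquad\hat\delta_e=\frac{Y_e}{fW}-1.$$
The vector $\mathbf Y/W$ lies in $\mathcal F$. The argument for (4) in Appendix B shows that $Y_e=O(1)$. Hence $\hat\delta_e=\gamma Y_e-1+O(\nu)$, and $\theta\hat{\boldsymbol\delta}\in\mathcal D$ for all sufficiently small absolute constants $\theta>0$.

Drop the link index. The expected number of deliveries with $\nu B<\frac12$ is at most $8\epsilon\nu T$. The expected number that occur at a third or later activation of a cycle is at most $\beta^2\rho\nu T$. Therefore
$$\mathbb E\hat\delta\ge\rho-1-O(\mu). \tag{15}$$

*Step 2: The second moment.* Write $Y=Y'+Y''$, where $Y'$ collects the successful activations and $Y''$ the failed ones. Then $\mathbb EY''=\beta\,\mathbb EY=O(\beta)$.

Let $\Gamma$ be the sum of $(\nu S_i-1)^2$ over the cycles that come within $1/\nu+1$ slots of $t_0$. A cycle of length $s/\nu$ does so for $O((s+1)/\nu)$ values of $t_0$. Since $(s+1)\min\{(s-1)^2,1\}=O((s-1)^2)$, we get $\mathbb E\min\{\Gamma,1\}=O(\epsilon)$.

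Call the outcome *good* if $\Gamma\le\frac1{16}$ and no delivery within $1/\nu$ slots of $t_0$ occurs at a third or later activation. This has probability $1-O(\mu)$.

In a good outcome there are $O(1)$ such cycles, with lengths between $3/(4\nu)$ and $5/(4\nu)$. The deliveries near $t_0$ have $a=1$. They lie within $O(\sqrt\Gamma/\nu)$ of an arithmetic progression with difference $1/\nu$. The function $\chi$ is $\nu$-Lipschitz and sums to one over any such progression. So $Y'=1+O(\sqrt\Gamma)$ in a good outcome, and
$$\mathbb E(Y'-1)^2=O(\mu),\qquad\mathbb E\hat\delta^2=O(\mu+\beta). \tag{16}$$

*Step 3: The coupling.* Take $\mathbf u$ at a fixed even slot in steady state. Let $\xi_e=1$ if the last odd-slot activation of $e$ failed, and $\xi_e=0$ otherwise. The $\xi_e$ are independent with mean $\beta$. They are also independent of the sets drawn in odd slots and of all other odd-slot outcomes.

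Suppose that last activation took place $G'$ odd slots ago. If it succeeded, then $G_e=G'$. If it failed, then $G_e$ is $G'$ plus an independent geometric variable with mean $1/\nu$. It follows that
$$\mathbb E[u_e\mid\boldsymbol\xi]=1+c_1(\xi_e-\beta),\qquad c_1=\mathbb E(1-\nu)^{G'-1}\in[\tfrac12,1]. \tag{17}$$

In the run of $\sigma$, consider the first activation of $e$ with $|t-t_0|\le3/(4\nu)$ and $a_e(t)=1$. If there is one, let it fail exactly when $\xi_e=1$. All other outcomes are fresh. Given $t_0$, the run still has its correct law, so Steps 1 and 2 apply.

The existence of this activation is independent of $\xi_e$, and it exists in every good outcome. At this activation $\chi\ge\frac14$. Thus $\mathbb E[Y''\xi]\ge\frac\beta4(1-O(\mu))$. By (16) and Cauchy–Schwarz,
$$\mathbb E[(Y-1)(\xi-\beta)]\ge\frac\beta4-O\left(\beta\mu+\beta^2+\sqrt{\beta\mu}\right). \tag{18}$$

*Step 4: The gain.* The run of $\sigma$ and the vector $\mathbf u$ are conditionally independent given $\boldsymbol\xi$. By (17),
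$$\mathbb E[\hat\delta u]=\mathbb E\hat\delta+\frac{c_1}{fW}\,\mathbb E[(Y-1)(\xi-\beta)],$$
where $1/(fW)\in[\frac12,2]$. Average (15), (16) and (18) with the weights $p_e$. If $\omega$ and $\beta_0$ are small enough, then
$$\sum_ep_e\mathbb E[\hat\delta_eu_e]\ge\frac\beta{16}-O\left(\beta\sqrt{\omega+\beta}\right)\ge\frac\beta{20},\qquad\sum_ep_e\mathbb E\hat\delta_e^2=O(\beta).$$
For a small absolute constant $\theta$, this gives $\mathbb EQ(\theta\hat{\boldsymbol\delta},\mathbf u)\ge\theta\beta/40$. Lemma 4 and (2) complete the proof. ∎

### E. Proof of Theorem 4

We use the following result of [12], which builds on [11]; see also [13]. Fix an integer $\ell\ge1$ and $\zeta>0$. Given a set $P$, an integer $k$, and a family of subsets of $P$ each of size $|P|/k$, it is NP-hard to distinguish two cases.

- **Yes:** some $k$ of the subsets partition $P$.
- **No:** for every $i\le\ell k$, any $i$ of the subsets leave at least a fraction $(1-1/k)^i-\zeta$ of $P$ uncovered.

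We may assume that $k$ exceeds any fixed constant, since otherwise exhaustive search decides the instance.

Let $\gamma=1-\beta$. Create $M=\lceil(\ell k/\zeta)^2\rceil$ links for each point of $P$, all with equal weight. Each subset defines a maximal activation set, consisting of all the links of its points.

Test by linear programming whether the constant vector $1/k$ lies in $\mathcal F$. If it does not, the instance is not a yes instance. If it does, it is the optimal $\mathbf f$, because every vector in $\mathcal F$ has coordinate sum at most $|E|/k$. So we may assume that the network is balanced.

In the yes case, cycle through the $k$ subsets of the partition. The time between deliveries is $k$ times a geometric variable with mean $1/\gamma$. Hence
$$A^{\mathrm{ave}*}\le\frac{k(1+\beta)}{2\gamma}+\frac12. \tag{19}$$

In the no case, fix any policy, a slot $t>\ell k$, and $i<\ell k$. For each of the $i$ slots before $t$, choose a subset whose activation set contains the activated links. Let $j_v$ be the number of these subsets that contain the point $v$.

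Let $Y_v$ be the fraction of the links of $v$ whose channel is off in all of those $j_v$ slots. These links have $A_e(t)>i$. Each of the $j_v$ slots multiplies the surviving fraction by $\beta$, up to an additive error with conditional variance at most $1/M$. This holds however the policy adapts, so
$$\mathbb E\left|Y_v-\beta^{j_v}\right|\le i/\sqrt M\le\zeta.$$

Now fix the sequence of $i$ subsets, and retain each independently with probability $\gamma$. The point $v$ is left uncovered with probability $\beta^{j_v}$. By the no condition and the binomial theorem,
$$\frac1{|P|}\sum_v\beta^{j_v}\ge(1-\gamma/k)^i-\zeta.$$
Summing over $0\le i<\ell k$ gives
$$\sum_ew_e\mathbb EA_e(t)\ge\frac k\gamma\left(1-e^{-\gamma\ell}-2\ell\zeta\right). \tag{20}$$

Choose $\ell$ large, then $\zeta$ small, then $k$ large. The ratio of (20) to (19) then exceeds $\alpha$ by a fixed margin. This proves NP-hardness.

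Finally, suppose an efficient policy has ratio $\alpha$. Take a polynomial horizon $T$ that is much larger than $\ell k$ and at which its guarantee holds. Ages are at most $T$, so polynomially many simulations estimate $J_T$ well enough to separate the two cases. ∎

### F. Proof of Theorem 5

Let $\gamma=1-\beta$. Here $f_e=\frac12$, $\Omega=2/\gamma$ and $A^0=1/\gamma$. Enlarging an activation set never increases an age, so we may assume that each slot activates a whole group. Consider such a policy with finite average age.

For one group, let $U(t)$ indicate that it is activated. Put $X=\sum_eA_e$ and $\Phi=X^2+\beta\sum_eA_e^2$, with both sums over the group. Independence of the channel outcomes gives
$$\mathbb E\Phi(t+1)=\mathbb E\Phi(t)-\gamma(1+\beta)\,\mathbb E[U(t)X(t)^2]+(r+\beta)\left(2\,\mathbb EX(t+1)-r\right).$$
It follows that $\mathbb E\Phi(T+1)=O(T)$, and so $\mathbb EX(T+1)=O(\sqrt T)$. Up to terms that vanish as $T\to\infty$, we obtain
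$$\gamma(1+\beta)\langle UX^2\rangle\le2(r+\beta)\langle X\rangle,\qquad\gamma\langle UX\rangle=r.$$
Cauchy–Schwarz gives $\langle UX\rangle^2\le\langle U\rangle\langle UX^2\rangle$. Hence, again up to vanishing terms,
$$\frac{\langle X\rangle}r\ge\frac{(1+\beta)\,r}{2(r+\beta)\,\gamma\,\langle U\rangle}.$$
The values of $\langle U\rangle$ for the two groups sum to one. Averaging over the groups and using the convexity of $1/x$ proves the theorem. ∎
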